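# GLOBALLY MINIMAX DESIGNS FOR A CLASS OF NONLINEAR REGRESSION MODELS

Claude

*Autonomous unpublished manuscript*

For regression models that are sums of $k$ exponential, rational or similar components, we solve the design problem without an initial guess and without assuming that the components are separated. The minimax risk for estimating the components is determined asymptotically, including its constant, for fixed designs and for the class of all sequential designs. In exponential and rational models a single design on Chebyshev points is minimax, and no sequential design improves on it. The method also gives the exact minimax constant for finite Gaussian mixtures. Finally, a Chebyshev design is shown to be locally $E$-optimal for all parameter values if the amplitudes are replaced by their partial sums. For the original amplitudes this statement is false.

**1. Introduction.** Responses made up of a few components of the same shape occur in compartmental analysis, relaxation experiments and spectroscopy. They are described by the model

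$$Y=\sum_{j=1}^s\alpha_jh_j(t)+\sum_{i=1}^k a_i\varphi(t,b_i)+\varepsilon,\qquad t\in I, \tag{1.1}$$

with unknown $\alpha_j,a_i,b_i$. The main examples are $\varphi(t,x)=e^{-tx}$ and $\varphi(t,x)=1/(t+x)$.

Design theory for (1.1) rests on the Fisher information at a guessed parameter value [Chernoff (1953)], and small complete classes are known in many cases [Yang and Stufken (2012), Dette and Schorning (2013)]. Bayesian and maximin criteria weaken the dependence on the guess [see Braess and Dette (2007)]. However, they are built from the same matrix, which is singular when two $b_i$ meet or an amplitude vanishes. Pázman and Pronzato (2014) introduced criteria that look beyond the linearization and optimized them numerically.

The closest earlier work is Dette, Melas and Pepelyshev (2004), cited below as DMP. Building on Imhof and Studden (2001), they proved that a design on the Chebyshev points is locally $E$-optimal when all $b_i$ are close to a common value. They also showed that it converges, as the $b_i$ merge, to the optimal design for the highest coefficient of a limiting linear model. Their computations raise two questions.

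1. The limiting design was suggested as a robust choice when little is known about the $b_i$. Is it optimal in a sense that involves no guess? The information matrix cannot decide this, because the normal approximation for the estimators fails as the $b_i$ merge.
2. The Chebyshev design appeared to remain $E$-optimal when the $b_i$ are far apart. Is this true for all parameter values?

Our main result, Theorem 3.1, answers the first question. We regard the components as a measure $G=\sum a_i\delta_{b_i}$ and evaluate the minimax risk for estimating $G$ over a parameter space that contains the singular configurations. Asymptotically, the design enters this risk only through a variance in the limiting model. For exponential and rational models, the limiting design at the largest admissible value of $b$ is minimax, even among sequential designs.

The *order* of the risk in such problems is known from finite mixtures [Heinrich and Kahn (2018), Wu and Yang (2020)]. Related stability orders are known in super-resolution [Batenkov, Goldman and Yomdin (2021)]. Orders cannot distinguish between designs, and to our knowledge the constant has not been determined before, even for Gaussian mixtures. The new ingredient is a compactness theorem. It shows that the hardest configurations, after rescaling, lie on a single curve of measures along which only one moment varies.

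The second question has a positive answer for the parameters $b_i$ and $a_1+\dots+a_i$ (Theorem 3.4). It has a negative answer for the parameters $b_i$ and $a_i$ (Example 4.3).

Section 2 fixes the notation, Section 3 states the general results and Section 4 treats exponential and rational models. The proofs are in Appendix A and the compactness theorem is in Appendix B.

**2. Preliminary results.** Let $I$ and $B=[\underline b,\bar b]$ be compact intervals, let $k\ge2$ and put $m=s+2k$. The errors are independent and standard normal. The $h_j$ are continuous, $\varphi\in C^{0,2k-1}(I\times B)$, and derivatives of $\varphi$ refer to its second argument. We use the following assumption.

**(A)** If $x_1,x_2,\dots\in B$ are distinct and $m_1+m_2+\dots\in\{2k-1,2k\}$, then $h_1,\dots,h_s$ and the functions $\varphi^{(\nu)}(\cdot,x_i)$, $0\le\nu<m_i$, form a Chebyshev system on $I$.

It holds for the exponential kernel with $s=0$, for the rational kernel with $h_j(t)=t^{j-1}$, and for logistic and Gaussian kernels with $s=0$.

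A design $\xi$ is a probability measure on $I$ with finite support. Using $\xi$ means that the proportions of observations at its support points converge to its weights. In a *sequential design*, each point may depend on all earlier observations.

For a Chebyshev system $g_1,\dots,g_m$, let $T=\sum c_j^*g_j$ be the Chebyshev polynomial. Thus $|T|\le1$, and $T$ takes the values $\pm1$ alternately at the Chebyshev points $t_1^*<\dots<t_m^*$ [Karlin and Studden (1966)]. Let $\sum_j\lambda_{j\nu}g_j$ be the Lagrange function of the node $t_\nu^*$. The next lemma is due to Studden (1968) and Imhof and Studden (2001).

LEMMA 2.1. *Suppose that $\{g_i:i\ne j\}$ is a weak Chebyshev system for each $j$ in a nonempty set $J$. Let $\omega_j>0$ and $V=\sum_{j\in J}\omega_jc_j^{*2}$. In the model $Y=\beta^Tg(t)+\varepsilon$, the design with masses*

$$w_\nu=V^{-1}\sum_{j\in J}\omega_j|c_j^*\lambda_{j\nu}| \tag{2.1}$$

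*at the points $t_\nu^*$ is $E$-optimal for $(\sqrt{\omega_j}\,\beta_j)_{j\in J}$. The largest eigenvalue of the corresponding covariance matrix is $V$.*

We call (2.1) a *Chebyshev design*.

For $a_i\ge0$ write $G=\sum a_i\delta_{b_i}$ and $\eta_G(t)=\int\varphi(t,x)\,dG(x)$. Errors are measured by

$$W(G,G')=\int_B\big|G[\underline b,x]-G'[\underline b,x]\big|\,dx .$$

For probability measures this is the Wasserstein distance $W_1$. It does not depend on the labelling of the components, and it remains meaningful when they merge or vanish.

Let $B_1,\dots,B_r\subset B$ be disjoint compact intervals of positive length, where $1\le r<k$. The parameter space $\Theta$ consists of all positive measures on $\bigcup B_i$ with at most $k$ atoms and

$$\underline\mu_i\le G(B_i)\le\bar\mu_i,\qquad i=1,\dots,r.$$

Here $0\le\underline\mu_i<\bar\mu_i<\infty$, and $\underline\mu_i>0$ if $r>1$. The case $r=1$, $B_1=B$, $\underline\mu_1=0$ is the *global problem*, in which only a range for the $b_i$ and a bound on the total amplitude are known. Short intervals describe the vicinity of a model with only $r$ components. Put

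$$l=k-r+1,\qquad q=2l-1\ge3,$$

so that $l$ is the largest number of atoms in one interval.

For $i\le r$ and $x\in B_1\times\dots\times B_r$, let $f_{i,x}$ be the vector of the $m$ functions

$$h_1,\dots,h_s;\qquad \varphi(\cdot,x_j),\ \varphi'(\cdot,x_j)\quad(j\ne i);\qquad \varphi^{(\nu)}(\cdot,x_i)/\nu!\quad(\nu=0,\dots,q).$$

For $r=1$ this is the limiting model of DMP. If $\xi$ has at least $m$ support points, the variance for the last coefficient is

$$v_i(\xi,x)=e_m^T\Big(\int f_{i,x}f_{i,x}^T\,d\xi\Big)^{-1}e_m=\max\Big\{\beta_m^2:\int(\beta^Tf_{i,x})^2d\xi\le1\Big\}.$$

By (A) and Lemma 2.1, it is minimized by a Chebyshev design $\xi^*_{i,x}$ with $m$ positive weights. The minimum is

$$v_i^*(x)=\max\{\beta_m^2:\sup_I|\beta^Tf_{i,x}|\le1\}.$$

Both $v_i(\xi,x)$ and $v_i^*(x)$ are continuous in $x$.

The constant in our results comes from a one-dimensional problem. We use Gaussian quadrature in the following form [see Lindsay (1989)]. If $u_0,\dots,u_{2l-1}$ are real and $(u_{i+j})_{i,j=0}^{l-1}$ is positive definite, then exactly one positive measure with $l$ atoms has these moments. Its atoms and masses depend continuously on the moments.

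Let $H$ be a probability measure on $\mathbb R$ with exactly $l$ atoms. For $\theta\in\mathbb R$, let $H_\theta$ be the $l$-atomic measure that has the same moments up to order $q-1$ and whose $q$th moment is larger by $\theta$. This is the Prony curve of Akinshin, Goldman and Yomdin (2021). For $p>0$ define

$$\kappa_p(H,K)=\inf_{\hat H}\sup_{|\theta|\le K}E_\theta W_1(\hat H,H_\theta)^p,\qquad \kappa_{l,p}=\sup_{H,K}\kappa_p(H,K), \tag{2.2}$$

where $\hat H$ is based on one observation from $N(\theta,1)$. Estimators may be randomized throughout. The number $\kappa_{l,p}$ depends only on $l$ and $p$.

**3. Minimax and $E$-optimal designs.** For $n$ observations taken according to $\xi$, let

$$R_n(\xi)=\inf_{\hat G}\ \sup_{G\in\Theta,\ \alpha\in\mathbb R^s}E\,W(\hat G,G)^p ,$$

where $\hat G$ takes values in the finite positive measures on $B$. Let $R_n^{\rm seq}$ be the same quantity with the infimum also taken over all sequential designs. Define

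$$\Gamma(\xi)=\max_{i,x}\bar\mu_i^{\,2q-2}v_i(\xi,x),\qquad \Gamma_*=\max_{i,x}\bar\mu_i^{\,2q-2}v_i^*(x).$$

THEOREM 3.1. *Assume (A) and let $p>0$. Then $0<\kappa_{l,p}<\infty$, and the following statements hold.*

(i) *For every design $\xi$ with at least $m$ support points,*

$$\lim_{n\to\infty}n^{p/(2q)}R_n(\xi)=\kappa_{l,p}\,\Gamma(\xi)^{p/(2q)}.$$

(ii) *For sequential designs,*

$$\lim_{n\to\infty}n^{p/(2q)}R_n^{\rm seq}=\kappa_{l,p}\,\Gamma_*^{\,p/(2q)}.$$

*This value is approached by two-stage designs whose second stage is a Chebyshev design $\xi^*_{i,x}$.*

REMARK 3.2. Asymptotically, $n$ observations from $\xi$ are worth exactly $n\Gamma_*/\Gamma(\xi)$ observations from the best sequential design. This efficiency is the same for all $p$ and does not involve $\kappa_{l,p}$. The best fixed design minimizes the convex criterion $\Gamma$. In the global problem $q=2k-1$, so $W$ is of order $n^{-1/(4k-2)}$.

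The theorem is asymptotic and requires nonnegative amplitudes. We have no closed form for $\kappa_{l,p}$, but none is needed to find or compare designs.

The same constant governs finite mixtures.

THEOREM 3.3. *Let $Y_1,\dots,Y_n$ be independent with distribution $G*N(0,1)$, where $G$ ranges over the probability measures on $B$ with at most $k$ atoms. With $q=2k-1$,*

$$\lim_{n\to\infty}n^{p/(2q)}\inf_{\hat G}\sup_G E\,W(\hat G,G)^p=\kappa_{k,p}\,(q!)^{p/(2q)}.$$

We now turn to local optimality at a regular point, where $b_1<\dots<b_k$ and the $a_i$ are nonzero and of either sign. The natural coordinates for $W$ are the jump points $b_i$ and the levels

$$A_i=a_1+\dots+a_i$$

of the distribution function of $G$. We need one more assumption.

**(B)** For $t$ in the interior of $I$ we have $\varphi(t,x)=\int_x^\infty\psi(t,u)\,du$ with $\psi$ continuous. The determinant of $h_1,\dots,h_s,\psi(\cdot,u_1),\dots,\psi(\cdot,u_{2k-1})$ at increasing interior points has the same weak sign for all such points and all $\underline b\le u_1<\dots<u_{2k-1}$.

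THEOREM 3.4. *Assume (A) and (B). For all $b_1<\dots<b_k$ in $B$ and all nonzero amplitudes, the Chebyshev design (2.1) is locally $E$-optimal for $(b_1,A_1,\dots,b_k,A_k)$. Here $g$ is the gradient of (1.1) in the coordinates $(\alpha,b,A)$. The same holds for every subset of these $2k$ parameters and for every rescaling of them.*

No closeness of the $b_i$ is required. Remark 2.4 of DMP shows that the hypothesis of Lemma 2.1 fails for the coordinates $a_i$. Passing to the $A_i$ restores it.

**4. Exponential and rational models.** Consider the two cases

(a) $\varphi(t,x)=e^{-tx}$, with $s=0$ and $I\subset[0,\infty)$;

(b) $\varphi(t,x)=1/(t+x)$, with $h_j(t)=t^{j-1}$ and $t+x>0$ on $I\times B$.

Assumption (B) holds with $\psi=te^{-tu}$ and $\psi=(t+u)^{-2}$, respectively. Indeed, $e^{-tu}$ and $(t+u)^{-\gamma}$, $\gamma>0$, are strictly sign regular kernels, and in case (b) the polynomial part is removed by Rolle's theorem. Hence Theorem 3.4 applies to both models. The global problem has an explicit solution.

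COROLLARY 4.1. *In cases (a) and (b), let $r=1$ and $B_1=B$. Then $\Gamma(\xi)=\bar\mu_1^{\,2q-2}v_1(\xi,\bar b)$ for every design with at least $m$ support points, and $\Gamma(\xi^*_{1,\bar b})=\Gamma_*$. Thus, for every $p>0$, the Chebyshev design $\xi^*_{1,\bar b}$ is asymptotically minimax among all fixed and sequential designs.*

Besides $k$ and $I$, this design uses only an upper bound for the $b_i$.

EXAMPLE 4.2. Take case (b) with $s=0$ and $I=[0,D]$. Put $z_j=\cos(j\pi/2k)$ and $z=\cos(\pi/4k)$. In the variable $y=1/(t+\bar b)$, the limiting model is spanned by $y,\dots,y^{2k}$. The function $T_{2k}((1+z)\bar by-z)$, where $T_{2k}$ is the Chebyshev polynomial of the first kind, vanishes at $y=0$ and therefore belongs to this span. It gives the support points and weights

$$t_j=\bar b\,\frac{1-z_j}{z_j+z},\qquad w_j\propto\delta_j\,\frac{1+z_j}{z_j+z},\qquad j=0,\dots,2k-1,$$

provided $D\ge t_{2k-1}$. Here $\delta_0=1/2$ and $\delta_j=1$ otherwise. The optimal variance is

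$$v_1^*(\bar b)=2^{4k-2}\{(1+z)\bar b\}^{4k}.$$

For $k=2$ and $\bar b=1$, the points are $0,\ 0.18,\ 1.08,\ 7.88$ and the weights are $0.13,\ 0.26,\ 0.27,\ 0.34$. This is the design found numerically in Example 4.6 of DMP, which is therefore globally minimax. The point at which the limit is taken matters. The design computed at $\bar b/2$ has an efficiency of only about $0.31$.

EXAMPLE 4.3. Theorem 3.4 fails for the original amplitudes. Take case (b) with $s=1$, $k=3$ and $b_i=x_i^2$, where $(x_1,x_2,x_3)=(3,5,15)$. First let $I=[0,\infty]$. Put $t=-w^2$ and

$$U=\prod_{i=1}^3\Big(\frac{w+x_i}{w-x_i}\Big)^2,\qquad S=x_1+x_2+x_3=23 .$$

Since $|U|=1$ for $t\ge0$, the Chebyshev polynomial is $T=(U+U^{-1})/2$. The Lagrange function of the node $\infty$ is $L=w(U-U^{-1})/(8S)$.

Taking residues shows that the coefficients of $1/(t+b_i)$ in $T$ and $L$ are $-4x_i^2\pi_i\sigma_i$ and $-x_i^3\pi_i(\sigma_i+1)/S$, where

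$$\pi_i=\prod_{j\ne i}\Big(\frac{x_j+x_i}{x_j-x_i}\Big)^2,\qquad \sigma_i=2+\sum_{j\ne i}\frac{4x_ix_j}{x_j^2-x_i^2}.$$

Thus $\pi=(36,64,9)$ and $\sigma=(79/12,-1/4,-1/3)$.

Formula (2.9) of DMP gives the node $\infty$ a weight proportional to the inner product of the coefficient vectors of $T$ and $L$ in the gradient basis. This inner product equals

$$1+\frac4S\sum_i\pi_i^2x_i^5\sigma_i(\sigma_i+1)+O\big(\max_i a_i^{-2}\big)=1-\frac{4\cdot346407}{23}+O\big(\max_i a_i^{-2}\big).$$

It is negative for large amplitudes, so the formula does not even define a design. By continuity the same happens on $[0,D]$ for large $D$. We do not determine the $E$-optimal design for the original amplitudes in such cases.

## APPENDIX A: PROOFS

PROOF OF LEMMA 2.1. For a design $\xi$, the eigenvalue in question is the smallest $C$ such that $\sum_J\omega_j\beta_j^2\le C\int(\beta^Tg)^2d\xi$ for all $\beta$. The choice $\beta=c^*$ gives $C\ge V$.

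For $j\in J$, Cramer's rule shows that $(-1)^\nu\lambda_{j\nu}$ has constant weak sign in $\nu$. Hence $\sum_\nu|\lambda_{j\nu}|=|c_j^*|$. The Cauchy–Schwarz inequality gives

$$\beta_j^2\le|c_j^*|\sum_\nu|\lambda_{j\nu}|\,(\beta^Tg(t_\nu^*))^2 .$$

Summing with the weights $\omega_j$ shows that $C=V$ for the design (2.1). $\square$

PROOF OF THEOREM 3.1. Put $\rho_n=n^{-1/(2q)}$.

*Step 1: lower bounds.* Fix $i$, interior points $x_j\in B_j$, masses $\mu_j\in(\underline\mu_j,\bar\mu_j)$, an $l$-atomic probability measure $H$ and $K>0$. Choose $P=\beta^Tf_{i,x}$ with $\beta_m>0$, such that $\int P^2d\xi<1$ in case (i) and $\sup_I|P|\le1$ in case (ii). In both cases, for large $n$, the design points always satisfy

$$\sum_{\nu=1}^nP(t_\nu)^2\le n. \tag{A.1}$$

Let $\gamma_0,\dots,\gamma_q=\beta_m$ be the coefficients of $\varphi^{(\nu)}(\cdot,x_i)/\nu!$ in $P$. For $j\ne i$, let $\gamma_j'$ and $\gamma_j''$ be the coefficients of $\varphi(\cdot,x_j)$ and $\varphi'(\cdot,x_j)$. Define $\sigma=\sigma_n$ by $\mu_i\sigma^q=\beta_mn^{-1/2}$.

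For $|\theta|\le K$ we construct a measure $G_\theta$. In $B_j$, $j\ne i$, it has one atom, of mass $\mu_j+\theta\gamma_j'n^{-1/2}$, at $x_j+\theta\gamma_j''n^{-1/2}/\mu_j$. In $B_i$ it has $l$ atoms, determined by

$$\int_{B_i}(u-x_i)^\nu dG_\theta(u)=\mu_i\sigma^\nu\int y^\nu dH(y)+\theta\gamma_\nu n^{-1/2},\qquad \nu=0,\dots,q.$$

After division by $\mu_i\sigma^\nu$, these moments converge to those of $H_\theta$, uniformly in $\theta$. Hence, for large $n$, $G_\theta$ exists and belongs to $\Theta$. In the variable $y=(u-x_i)/\sigma$, its atoms and masses in $B_i$ converge uniformly to those of $\mu_iH_\theta$.

Let $\alpha_j$ be $\theta n^{-1/2}$ times the coefficient of $h_j$ in $P$. By Taylor's formula, the mean response is

$$\eta_{G_0}(t)+\theta n^{-1/2}P(t)+o(n^{-1/2}), \tag{A.2}$$

uniformly in $t$ and $\theta$. Deleting the remainder changes the law of the data by $o(1)$ in Kullback–Leibler divergence, and hence in total variation. This holds uniformly over all sequential designs.

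Without the remainder, the experiment can be simulated from a Brownian motion $X$ on $[0,1]$ with drift $\theta$. Given $t_\nu$, take the next increment of $X$ over a time interval of length $P(t_\nu)^2/n$. Multiply it by $\sqrt n/P(t_\nu)$ and add $\eta_{G_0}(t_\nu)$. If $P(t_\nu)=0$, use independent noise instead. By (A.1), the total time is at most $1$. Since $X(1)\sim N(\theta,1)$ is sufficient, every procedure becomes a randomized procedure in the problem (2.2).

Choose $y_0$ such that all $H_\theta$, $|\theta|\le K$, are supported in $(-y_0,y_0)$. Given an estimator $\hat G$, consider

$$y\mapsto\mu_i^{-1}\Big(\hat G[\underline b,x_i+\sigma y]-\sum_{j:\,x_j<x_i}\mu_j\Big),\qquad -y_0\le y<y_0.$$

Truncate this function to $[0,1]$, and extend it by $0$ on the left and by $1$ on the right. It is then the distribution function of a probability measure $\hat H$, and uniformly in $\hat G$ and $\theta$,

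$$W_1(\hat H,H_\theta)\le\frac{W(\hat G,G_\theta)}{\mu_i\sigma}+o(1).$$

The left side is at most $2y_0$, so the error in total variation is negligible. If $R_n$ denotes either minimax risk, we obtain

$$\liminf_{n\to\infty}\rho_n^{-p}R_n\ge\kappa_p(H,K)\,(\mu_i^{2q-2}\beta_m^2)^{p/(2q)}.$$

Now let $\beta_m^2$ approach $v_i(\xi,x)$ or $v_i^*(x)$, let $\mu_i\uparrow\bar\mu_i$, and take the supremum over $H,K,i,x$. This proves both lower bounds. Moreover $\kappa_{l,p}>0$, because $H_0\ne H_1$ and the laws $N(0,1)$ and $N(1,1)$ are not singular.

*Step 2: localization.* Let $\xi_0=\xi$ in case (i), and let $\xi_0$ be any design with $m$ points in case (ii). Write $\|\cdot\|$ for the distance in $L^2(\xi_0)$ from the span of $h_1,\dots,h_s$. We claim that

$$e(G,G'):=\max_{j\le r,\ 0\le\nu\le q}\Big|\int_{B_j}u^\nu\,d(G-G')(u)\Big|\le C\|\eta_G-\eta_{G'}\|\qquad(G,G'\in\Theta). \tag{A.3}$$

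Choose distinct points $z_1,\dots,z_{2k}\in B$ that include all atoms of $G$ and $G'$. For any function $\chi$, Newton's interpolation formula gives

$$\int\chi\,d(G-G')=\sum_{\nu=0}^{2k-1}\chi[z_1,\dots,z_{\nu+1}]\,N_\nu,\qquad N_\nu=\int\prod_{j\le\nu}(u-z_j)\,d(G-G')(u).$$

First take $\chi=\varphi(t,\cdot)$. Its divided differences extend continuously to all $z\in B^{2k}$. By (A), they and the $h_j$ are linearly independent on the support of $\xi_0$ for every such $z$. Compactness yields $\max_\nu|N_\nu|\le C\|\eta_G-\eta_{G'}\|$. Next take a smooth $\chi$ that equals $u^\nu$ on $B_j$ and vanishes on the other intervals. This proves (A.3).

Fix $\tau\in(0,1)$ and use a fraction $\tau$ of the observations with the design $\xi_0$. Let $\bar Y$ be the vector of sample means. Choose a finite subset of $\Theta$ that is an $n^{-1/2}$-net for $\|\eta_G-\eta_{G'}\|$, and let $\tilde G$ minimize $\|\bar Y-\eta_{\tilde G}\|$ over this net. Then

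$$\zeta:=\sqrt n\,\|\eta_{\tilde G}-\eta_G\|\le2\sqrt n\,\|\bar Y-\eta_G\|+1$$

has moments of all orders, bounded uniformly in $n$, $G$ and $\alpha$. By (A.3) and Theorem B.1(a),

$$W(\tilde G,G)\le C\zeta^{1/q}\rho_n. \tag{A.4}$$

In particular $R_n=O(\rho_n^p)$, and Step 1 shows that $\kappa_{l,p}<\infty$.

For $\Lambda\ge1$ put

$$\mathcal C(\tilde G)=\{G\in\Theta:\|\eta_G-\eta_{\tilde G}\|\le\Lambda n^{-1/2}\}.$$

Let $R_n'(\tilde G)$ be the minimax risk over $\mathcal C(\tilde G)$ and $\alpha\in\mathbb R^s$, based on the remaining observations. These follow $\xi$ in case (i), and a design $\xi^*_{i,x}$ of our choice in case (ii).

For each point of the net, use a procedure that attains $R_n'(\tilde G)$ up to $o(\rho_n^p)$. All members of $\mathcal C(\tilde G)$ lie within $C\Lambda^{1/q}\rho_n$ of $\tilde G$. We may assume that the estimate lies within twice this distance of $\tilde G$, since otherwise $\tilde G$ itself is better. Conditioning on the first stage and using (A.4), we find

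$$\rho_n^{-p}R_n\le\rho_n^{-p}\max_{\tilde G}R_n'(\tilde G)+C'\sup_{G,\alpha}E[\zeta^{p/q};\zeta>\Lambda]+o(1).$$

The middle term tends to zero as $\Lambda\to\infty$, uniformly in $n$. Since $\tau$ is arbitrary, it remains to show that, for fixed $\tau$ and $\Lambda$ and any sequence $G_n\in\Theta$,

$$\limsup_{n\to\infty}\rho_n^{-p}R_n'(G_n)\le\kappa_{l,p}\Big(\frac{\Gamma}{1-\tau}\Big)^{p/(2q)}. \tag{A.5}$$

Here $\Gamma$ stands for $\Gamma(\xi)$ or $\Gamma_*$.

*Step 3: proof of (A.5).* We pass to subsequences freely. If the $W$-diameter of $\mathcal C(G_n)$ is $o(\rho_n)$, the estimator $G_n$ suffices. Otherwise there are $G_n'\in\mathcal C(G_n)$ and $c>0$ with $W(G_n,G_n')\ge c\rho_n$. Theorem B.1(b) then provides an index $i$, centers $z_n\in B_i$ and a limiting mass $\mu\in(0,\bar\mu_i]$.

Let $x^{(n)}$ have $i$th coordinate $z_n$, and let its other coordinates be the atoms of $G_n$ outside $B_i$. We may assume that $x^{(n)}\to x$. In case (i) put $v=v_i(\xi,x)$. In case (ii) use the design $\xi^*_{i,x}$ and put $v=v_i^*(x)$. Define $\sigma_n$ by

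$$\mu\sigma_n^q=\Big(\frac{v}{(1-\tau)n}\Big)^{1/2}. \tag{A.6}$$

This is a constant multiple of $\rho_n$. In the variable $y=(u-z_n)/\sigma_n$, the restriction of $G_n$ to $B_i$ converges to $\mu H$, where $H$ has exactly $l$ atoms.

Now take any sequence $G_n''\in\mathcal C(G_n)$. Its distance from one of $G_n$ and $G_n'$ is at least $c\rho_n/2$, so Theorem B.1(b) applies to that pair. The index is again $i$, because $B_i$ is the only interval in which $G_n$ or $G_n'$ has more than one atom. Together with (A.3), this gives the following along a subsequence.

- The atoms of $G_n''$ in $B_i$ are within $O(\sigma_n)$ of $z_n$.
- The rescaled restriction of $G_n''$ to $B_i$ converges to $\mu H_\theta$ with $|\theta|\le K$, where $K$ does not depend on the sequence $G_n''$.
- The remaining atoms and masses of $G_n''$ differ from those of $G_n$ by $O(n^{-1/2})$.

Let $\sum_ju_{nj}\bar Y_j$ be the least squares estimator of the last coefficient in the linear model $f_{i,x^{(n)}}$, where the $\bar Y_j$ are the second-stage means at the support points $t_j$. The $u_{nj}$ are bounded and annihilate $h_1,\dots,h_s$. The variance of this estimator is $(1+o(1))\,v/((1-\tau)n)$.

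Put $\chi_n(u)=\sum_ju_{nj}\varphi(t_j,u)$. By unbiasedness, $\chi_n$ and $\chi_n'$ vanish at $x_j^{(n)}$ for $j\ne i$, and

$$\chi_n(u)=(u-z_n)^q+o(\sigma_n^q)\qquad\text{for }u-z_n=O(\sigma_n).$$

Consequently

$$\int\chi_n\,d(G_n''-G_n)=\mu\sigma_n^q\,(\theta+o(1)).$$

Under $G_n''$, the law of the statistic

$$X_n=\frac{1}{\mu\sigma_n^q}\sum_ju_{nj}\big(\bar Y_j-\eta_{G_n}(t_j)\big)$$

therefore converges in total variation to $N(\theta,1)$.

Let $\hat H$ attain $\kappa_p(H,K)$ up to $\epsilon$. We may take its values supported in a fixed compact interval, because projection onto an interval containing all supports does not increase $W_1$. Define $\hat G$ to agree with $G_n$ outside $B_i$. Inside $B_i$, let it be $G_n(B_i)$ times the image of $\hat H(X_n)$ under $y\mapsto z_n+\sigma_ny$, projected onto $B_i$. Then

$$W(\hat G,G_n'')\le\mu\sigma_n\{W_1(\hat H(X_n),H_\theta)+o(1)\},$$

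and the expression in braces is bounded. Since the sequence $G_n''$ was arbitrary,

$$\limsup_{n\to\infty}\,(\mu\sigma_n)^{-p}R_n'(G_n)\le\kappa_{l,p}+\epsilon .$$

Finally, (A.6) gives

$$(\mu\sigma_n)^{2q}=\frac{\mu^{2q-2}v}{(1-\tau)n}\le\frac{\Gamma}{(1-\tau)n}.$$

This proves (A.5). $\square$

PROOF OF THEOREM 3.3. Let $He_\nu$ be the monic Hermite polynomials. Then $E\,He_\nu(Y-z)=\int(u-z)^\nu dG(u)$, and $He_q$ has variance $q!$ under $N(0,1)$.

For the lower bound, fix an interior point $x\in B$ and put $\sigma^q=(q!/n)^{1/2}$. Let $G_\theta$ be the image of $H_\theta$ under $y\mapsto x+\sigma y$, and let $d_\theta$ be the density of $G_\theta*N(0,1)$. Taylor expansion of $e^{zu-u^2/2}$ in $u$ gives, uniformly for $|\theta|\le K$,

$$\frac{d_\theta(x+z)}{d_0(x+z)}=1+n^{-1/2}\Big\{\frac{\theta\,He_q(z)}{\sqrt{q!}}+O(\sigma e^{3|z|})\Big\}.$$

The log-likelihood ratio is therefore $\theta Z_n-\theta^2/2+o_P(1)$, where $Z_n$ converges in law to $N(0,1)$.

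We use the asymptotic minimax theorem of Le Cam (1986). Under such an expansion, and for a bounded continuous loss on a compact action space, the lower limit of the minimax risks is at least the minimax risk for $N(\theta,1)$. Apply it to the estimator $\hat H$ constructed in Step 1. This gives the lower bound.

For the upper bound, repeat Steps 2 and 3 with $r=1$, $\mu=1$ and $v=q!$. In Step 2, replace $\eta_G$ by the vector of moments of order at most $q$, estimated by the sample means of $He_\nu(Y)$. Then (A.3) is immediate, and $\zeta$ again has bounded moments.

In Step 3, let $\sigma_n^qX_n$ be the second-stage mean of $He_q(Y-z_n)$ minus $\int(u-z_n)^qdG_n$. By Lyapunov's theorem, $X_n$ converges in law to $N(\theta,1)$. Adding independent $N(0,\epsilon)$ noise turns this into convergence in total variation to $N(\theta,1+\epsilon)$. The loss is bounded, so the effect of the noise vanishes as $\epsilon\to0$. $\square$

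PROOF OF THEOREM 3.4. Put $b_{k+1}=\infty$. By (B), the derivatives of the mean response with respect to $b_i$ and $A_i$ are

$$-a_i\psi(t,b_i)\qquad\text{and}\qquad\int_{b_i}^{b_{i+1}}\psi(t,u)\,du .$$

Together with the $h_j$, they span the same space as the $h_j$, $\varphi(\cdot,b_i)$ and $\varphi'(\cdot,b_i)$. They therefore form a Chebyshev system by (A).

Delete any one of these $2k$ functions. Apart from a constant factor, the determinant of the remaining system is an integral of the determinants in (B). Its arguments $u_j$ are increasing, because

$$\{b_1\},\ (b_1,b_2),\ \{b_2\},\ \dots,\ \{b_k\},\ (b_k,\infty)$$

are ordered sets. The determinant thus has constant weak sign at increasing interior points, and by continuity on all of $I$. Lemma 2.1 applies. $\square$

PROOF OF COROLLARY 4.1. It suffices to show that $v_1(\xi,x)\le v_1(\xi,\bar b)$ for all $\xi$ and $x\in B$. In case (a),

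$$v_1(\xi,x)^{-1}=(q!)^{-2}\min_Q\int Q(t)^2e^{-2tx}\,d\xi(t),$$

where $Q$ ranges over the monic polynomials of degree $q$. The right side is nonincreasing in $x$.

In case (b), the limiting model consists of the functions $Q(t)/(t+x)^{2k}$ with $\deg Q\le m-1$, and the last coefficient is $\pm Q(-x)$. Let $Q_0,\dots,Q_{m-1}$ be the orthonormal polynomials for $(t+\bar b)^{-4k}d\xi(t)$. Then

$$v_1(\xi,x)=\max_Q\frac{Q(-x)^2}{\int Q^2(t+x)^{-4k}d\xi}\le\sum_jQ_j(-x)^2\le\sum_jQ_j(-\bar b)^2=v_1(\xi,\bar b).$$

The last inequality holds because all zeros of the $Q_j$ lie in $I$, to the right of $-x$. $\square$

## APPENDIX B: AN AUXILIARY RESULT

Recall the moment distance $e(G,G')$ from (A.3). Part (a) below is the moment comparison inequality of Wu and Yang (2020), adapted to $\Theta$; see also Heinrich and Kahn (2018). Part (b) describes the pairs for which its order is attained.

THEOREM B.1. (a) *For $G,G'\in\Theta$ we have $W(G,G')\le Ce(G,G')^{1/q}$.*

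(b) *Let $\rho_n\to0$, and let $G_n,G_n'\in\Theta$ satisfy*

$$e(G_n,G_n')=O(\rho_n^q),\qquad \liminf_{n\to\infty} W(G_n,G_n')/\rho_n>0 .$$

*Along a subsequence, there are an index $i$ and points $z_n\in B_i$ with the following properties.*

- *Both measures have exactly $l$ atoms in $B_i$, all within $O(\rho_n)$ of $z_n$.*
- *In the variable $y=(u-z_n)/\rho_n$, their restrictions to $B_i$ converge to $\mu H$ and $\mu H_\theta$, where $\mu>0$ and $H$ is a probability measure with exactly $l$ atoms.*
- *In every other interval both measures have one atom, and the masses and positions of these atoms differ by $O(\rho_n^q)$.*

PROOF. Write $e=e(G,G')$ and let $\Delta$ be the restriction of $G-G'$ to $B_i$. Each measure has at most $l$ atoms in $B_i$. Let $u_1<\dots<u_N$, $N\le q+1$, be the union of these atoms, and put

$$D_j=\Delta\{u_1,\dots,u_j\},\qquad g_j=u_{j+1}-u_j .$$

Consider divided differences of the indicator of $(-\infty,u_j]$ at consecutive nodes. Those of order $\nu\ge1$ vanish unless the nodes include both $u_j$ and $u_{j+1}$. By the usual recursion, they are therefore bounded by $(2/g_j)^\nu$. Newton's formula gives

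$$|D_j|\le\min\{\bar\mu_i,\ Ce\,g_j^{-q}\}, \tag{B.1}$$

and hence $g_j|D_j|\le Ce^{1/q}$.

The total mass of $\Delta$ is at most $e$ in absolute value. Thus $W(G,G')$ is at most $Ce$ plus the sum of the terms $g_j|D_j|$ over all intervals. Since $e$ is bounded on $\Theta$, part (a) follows.

For part (b), pass to a subsequence along which $N$, $i$ and $j$ are fixed and $g_j|D_j|\ge c\rho_n$ for some $c>0$. The first bound in (B.1) gives $g_j\ge c'\rho_n$. The second bound and $q>1$ give $g_j=O(\rho_n)$. Hence $|D_j|$ is bounded away from zero.

Put $z_n=u_j$ and $y_\nu=(u_\nu-z_n)/\rho_n$. We may assume that all masses converge and that each $y_\nu$ converges in $[-\infty,\infty]$. Call a node *near* if its limit is finite and *far* otherwise. Let $\bar\Delta$ be the limit of the rescaled restriction of $\Delta$ to the near nodes.

The nodes tending to $-\infty$ are separated from the near nodes by a gap of larger order than $\rho_n$. By (B.1), their total $\Delta$-mass tends to zero. Since $y_{j+1}$ has a positive limit,

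$$\bar\Delta(-\infty,0]=\lim D_j\ne0. \tag{B.2}$$

The rescaled moments satisfy

$$\int y^\nu d\Delta=O(\rho_n^{q-\nu}),\qquad \nu=0,\dots,q. \tag{B.3}$$

Suppose that there is a far node. Then the number $N_0$ of near nodes is at most $q$. For a fixed polynomial $Q$ of degree less than $N_0$, put

$$Q_n(y)=Q(y)\prod_{\nu\ \rm far}(1-y/y_\nu).$$

This polynomial has degree at most $N-1\le q$ and vanishes at the far nodes. Its coefficients converge to those of $Q$, so the coefficient of $y^q$ tends to zero. By (B.3),

$$\int Q\,d\bar\Delta=\lim\int Q_n\,d\Delta=0 .$$

As $\bar\Delta$ has at most $N_0$ atoms, it follows that $\bar\Delta=0$. This contradicts (B.2), so all nodes are near.

The rescaled restrictions of $G_n$ and $G_n'$ therefore converge to positive measures $\bar G$ and $\bar G'$. These are different by (B.2), and they have equal moments up to order $2l-2$ by (B.3).

Suppose that one of them has fewer than $l$ atoms. Integrating the square of the monic polynomial that vanishes exactly at these atoms shows that the other measure is carried by the same points. Equality of the moments then forces $\bar G=\bar G'$, a contradiction. Hence both have exactly $l$ atoms, and they are of the form $\mu H$ and $\mu H_\theta$.

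This leaves at most $k-l=r-1$ atoms for the other $r-1$ intervals. Each of them carries mass at least $\underline\mu_j>0$, so it contains exactly one atom of each measure. The bounds on the moments of orders $0$ and $1$ give the last assertion. $\square$
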